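\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sun}[1]{[\![#1]\!]}

\begin{document}

\title{Interacting thermal gauge theories coupled to curved spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pressure of matter in equilibrium in a stationary spacetime is corrected by curvature, acceleration and vorticity. For QED and QCD these corrections have been known analytically only in the free limit. We compute all three through order $g^{2}$, which is two orders further. The calculation covers any simple gauge group with massless quarks at arbitrary $\mu/T$, and QED at $\mu=0$. Debye screening gives a correction of order $g$. In a non-Abelian theory the coefficient of the Ricci scalar contains a term $g^{2}\log g$ and becomes non-perturbative at order $g^{2}$, four orders earlier than the flat pressure. We determine it up to one constant of three-dimensional Yang-Mills theory. The response to vorticity contains no such constant and is obtained in closed form.
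\end{abstract}

\maketitle

\section{Introduction}

Hot matter in the early universe and in compact stars interacts through gauge fields and lives in a curved spacetime. In flat spacetime the effect of the interaction is well understood. The pressure of QCD is known through order $g^{6}\log g$ \cite{BN,KLRS}, after which perturbation theory fails \cite{Linde}.

Much less is known about the curvature corrections. Mandal \cite{Mandal} recently combined Riemann-normal coordinates (RNC) \cite{BP} with Matsubara sums to find such corrections to the pressure and heat capacity of free scalars and fermions; see \cite{DK,NF} for earlier work. At two derivatives, the response to a stationary metric is described by three susceptibilities \cite{Banerjee,Jensen,KS}. Their free values are known \cite{RS,MS,MV,KS}. Interacting results exist for large-$N$ scalar models \cite{Romatschke,MauroVichi} and in holography \cite{BRSSS}. Two-loop gauge partition functions have been computed on a small three-sphere \cite{AMV,MY}, where screening plays no role. For a weakly coupled plasma, Moore and Sohrabi \cite{MS} anticipated corrections of order $g$, and the lattice study \cite{PS} pointed to the need for them. To our knowledge they have not been calculated.

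In this article we compute the terms of order $g$, $g^{2}\log g$ and $g^{2}$. We extend the RNC method to two loops, treat rotation by the method of images, and include screening through the effective theories of \cite{BN}. The main results are Eqs.~(\ref{mainf}) and (\ref{mainchi}).

\section{Conventional thermal gauge theory}

\subsection{Action and scales}

We consider the Euclidean Lagrangian
\begin{equation}
\mathcal{L}=\tfrac14F^{a}_{\mu\nu}F^{a\mu\nu}+\sum_{f}\bar\psi_{f}\gamma^{\mu}(\nabla_{\mu}-igA_{\mu})\psi_{f}.
\end{equation}
The group has dimension $d_{A}$ and adjoint Casimir $C_{A}$. There are $N_{f}$ Dirac flavours with chemical potentials $\mu_{f}$, in a representation of dimension $d_{F}$ and index $T_{F}$. QED corresponds to $C_{A}=0$, $d_{A}=d_{F}=T_{F}=1$ and $\mu_{f}=0$. We use Feynman gauge in $d=3-2\epsilon$ spatial dimensions, with $\overline{\rm MS}$ scale $\Lambda$.

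At weak coupling and fixed $\mu_{f}/T$, $\log\mathcal{Z}$ is a sum of three parts \cite{BN}. The hard part, from momenta of order $T$, is given by unresummed diagrams in dimensional regularization. The electric part comes from static fields at the Debye scale
\begin{equation}
m_{E}^{2}=\frac{g^{2}}{3}\Big[C_{A}T^{2}+T_{F}\sum_{f}\Big(T^{2}+\frac{3\mu_{f}^{2}}{\pi^{2}}\Big)\Big].
\end{equation}
The magnetic part is that of three-dimensional Yang-Mills theory with coupling $g^{2}T$. We make the standard assumption that this theory has a mass gap.

\subsection{Matsubara sums}

Let $E(z;x)$ be the flat $d$-dimensional propagator of squared mass $x$, and let $J(x)=E(0;x)=\Gamma(1-\frac d2)x^{d/2-1}/(4\pi)^{d/2}$. A prime on a function denotes $\partial/\partial x$. Denote $T\sum J(\omega^{2})$ by $\cB$ for $\omega=2n\pi T$, and by $\cF$ for $\omega=(2n+1)\pi T+i\mu$. Let $\cM$ be the fermionic sum $T\sum J/\omega$. As $d\to3$,
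\begin{equation}\label{oneloop}
\cB=\frac{T^{2}}{12},\quad \cF=-\frac{T^{2}}{24}-\frac{\mu^{2}}{8\pi^{2}},\quad \cM^{2}=-\frac{\mu^{2}}{16\pi^{4}},\quad (d-3)\cB'=(d-3)\cF'=\frac{1}{8\pi^{2}}.
\end{equation}
All sums are evaluated at imaginary $\mu$ and then continued.

At two loops we need $I=\int d^{d}z\,E_{1}E_{2}E_{3}$, where $E_{i}=E(z;x_{i})$. Integration by parts in momentum space gives
\begin{equation}
(d-3)I-2x_{1}\partial_{1}I-(x_{1}+x_{3}-x_{2})\partial_{3}I=J_{3}'(J_{1}-J_{2}),\qquad \partial_{i}=\partial/\partial x_{i}.
\end{equation}
Eliminating $\partial_{1}I$ with the same relation for $1\leftrightarrow3$, we find
\begin{equation}
\lambda\,\partial_{3}I=(d-3)(x_{3}-x_{1}-x_{2})I-(x_{1}+x_{3}-x_{2})J_{3}'(J_{1}-J_{2})+(d-2)J_{1}(J_{3}-J_{2}),
\end{equation}
with $\lambda=\sum x_{i}^{2}-2\sum_{i<j}x_{i}x_{j}$. If $x_{i}=\omega_{i}^{2}$ and $\omega_{1}+\omega_{2}+\omega_{3}=0$, then $\lambda=0$. The last equation and its $x_{3}$ derivative then give
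\begin{equation}\label{fact}
\begin{split}
I&=\frac{d-2}{2(d-3)}\sum_{i<j}\frac{J_{i}J_{j}}{\omega_{i}\omega_{j}},\\
\partial_{3}I&=\frac{d-2}{4(5-d)}\Big[\frac{J_{1}J_{2}}{\omega_{1}^{2}\omega_{2}^{2}}-\sum_{i=1,2}J_{i}J_{3}\Big(\frac{1}{\omega_{i}^{2}\omega_{3}^{2}}+\frac{d-4}{\omega_{i}\omega_{3}^{3}}\Big)\Big].
\end{split}
\end{equation}
These are cases of the factorization found in \cite{DS,DNS,OSV}. By continuation from large $d$ they also hold when a frequency vanishes, with the terms containing $J(0)$ omitted.

Write $\av{\cdots}$ for $T^{2}$ times the double frequency sum. Odd bosonic sums vanish. Hence, if lines 1 and 2 form a fermion loop,
\begin{equation}\label{sums}
\begin{split}
\av{I}&=-\frac{(d-2)\cM^{2}}{2(d-3)},\qquad \av{\omega_{1}\omega_{2}\partial_{3}I}=\frac{d-3}{5-d}\Big(\frac{\av{I}}{2}+\cF\cB'\Big),\\
\av{\omega_{3}^{2}\partial_{3}I}&=\frac{(d-3)\av{I}-\cF'(\cB-\cF)}{5-d}.
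\end{split}
\end{equation}
For three bosonic lines, set $\cF\to\cB$ and $\cM\to0$. Below, $\partial E=(i\omega E,\vec\nabla E)$ is the spacetime gradient. The equations of motion give
\begin{equation}\label{Y}
Y\equiv\int d^{d}z\,E_{3}\,\partial E_{1}\!\cdot\!\partial E_{2}=\tfrac12\big[(x_{3}-x_{1}-x_{2}-2\omega_{1}\omega_{2})I+J_{3}(J_{1}+J_{2})-J_{1}J_{2}\big].
\end{equation}

\section{Thermal gauge theory in curved spacetime}

\subsection{Equilibrium partition function}

In a stationary spacetime the local $T$ and $\mu_{f}$ obey Tolman's law. To second order in derivatives, the generating functional is $\int\sqrt{-g}\,P$ with \cite{KS}
\begin{equation}\label{P}
P=p+f_{1}\cR+f_{2}a^{2}+f_{3}\Omega^{2}.
\end{equation}
Here $p$ is the flat pressure, $a^{\mu}$ is the acceleration of the fluid, and $\Omega^{\mu}=\epsilon^{\mu\nu\alpha\beta}u_{\nu}\nabla_{\alpha}u_{\beta}$. As in \cite{Mandal}, we call $P$ the pressure.

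A Weyl transformation makes $T$ constant and brings the Euclidean metric to the form
\begin{equation}\label{metric}
ds^{2}=(d\tau+\alpha_{i}dx^{i})^{2}+h_{ij}dx^{i}dx^{j},\qquad w_{ij}=\partial_{i}\alpha_{j}-\partial_{j}\alpha_{i}.
\end{equation}
For this metric $a=0$, $\Omega^{2}=-\frac12w^{2}$ and $\cR=\cR_{h}-\frac14w^{2}$, where $w^{2}=w_{ij}w^{ij}$. Therefore
\begin{equation}
P=p+f_{1}\cR_{h}+\chi\,\Omega^{2},\qquad \chi\equiv f_{3}+\tfrac12f_{1}.
\end{equation}

The Weyl transformation changes the action only by multiplying the bare $g^{2}$ by a factor $T(x)^{-2\epsilon}$. This allows one more invariant, $(\nabla\log g^{2})^{2}$, which is $\mathcal{O}(\epsilon^{2})$. Through two loops its coefficient has at most a simple pole. Indeed, three-dimensional one-loop integrals have no poles, so the static parts have only simple ones. The hard poles must cancel against these or against the one-loop charge counterterm. The extra invariant thus drops out, and the conformal relation \cite{KS}
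\begin{equation}\label{weyl}
f_{2}=6f_{1}
\end{equation}
holds through order $g^{2}$. It also holds for the hard part alone, whose $f_{1}$ will turn out to be finite. It remains to compute $f_{1}$ and $\chi$.

\subsection{Green's functions in RNC formalism}

To find $f_{1}$ we set $\alpha_{i}=0$, give $h_{ij}$ constant sectional curvature $K$, and work to first order in $\rho=(d-1)K=\cR/d$. Let $z$ be the spatial RNC of one vertex about the other, and $r=|z|$. The Van Vleck determinant obeys $\Delta^{1/2}=1+\rho r^{2}/12$ and $\sqrt h=\Delta^{-1}$. In parallel frames, the vector and spinor transporters satisfy
\begin{equation}
\nabla_{\alpha}g_{\mu\nu'}=\nabla_{\alpha'}g_{\mu\nu'}=\frac K2(z_{\mu}h_{\alpha\nu}-z_{\nu}h_{\alpha\mu}),\qquad \gamma^{i}\nabla_{i}U=-\frac{\rho}{4}\slashed z\,U.
\end{equation}
The RNC expansion \cite{BP} gives the ghost, gluon and quark propagators at frequency $\omega$ as
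\begin{equation}\label{props}
\begin{split}
G&=\Delta^{1/2}E(z;\omega^{2}-\cR/6),\qquad \cD_{\mu\nu'}=g_{\mu\nu'}G+\rho\,h_{\mu\nu}G',\\
S&=-\slashed\nabla\big[\Delta^{1/2}E(z;\omega^{2}+\cR/12)\,U\big]=-\Delta^{1/2}\slashed s\,U,\qquad s_{\mu}=\Big(\partial_{\mu}-\frac{\rho}{12}z_{\mu}\Big)E.
\end{split}
\end{equation}
Since $\vec\nabla E'=\vec z\,E/2$, they satisfy the Ward identity $\nabla^{\mu}\cD_{\mu\nu'}=-\nabla_{\nu'}G$. The one-loop determinants give
\begin{equation}
f_{1}^{(0)}=-\frac{d_{A}}{3}\cB+\frac{d_{F}}{6}\sum_{f}\cF.
\end{equation}
The Dirac term, $-T^{2}/144-\mu^{2}/(48\pi^{2})$, is the standard one \cite{MV,KS}. It differs from the value $-T^{2}/288-\mu^{2}/(24\pi^{2})$ in \cite{Mandal}.

\subsection{Gluon contribution}

For the linearized field strength, (\ref{props}) gives
\begin{equation}
V_{\mu\nu\alpha}\equiv\av{F_{\mu\nu}A_{\alpha'}}=\partial_{\mu}G\,\delta_{\nu\alpha}+\tfrac12(d-2)KG\,z_{\mu}h_{\nu\alpha}-(\mu\leftrightarrow\nu).
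\end{equation}
The two contractions of the cubic vertices, the ghost loop and the quartic vertex contribute
\begin{equation}\label{glue}
\begin{split}
\frac{P_{g}}{g^{2}C_{A}d_{A}}={}&\int\Big[\tfrac14\av{F_{\mu\nu}F_{\alpha'\beta'}}\cD^{\mu\alpha'}\cD^{\nu\beta'}+\tfrac12V_{\mu\nu\alpha}V_{\alpha\beta\mu}\cD_{\nu\beta}-\tfrac12\cD_{\mu\nu}\partial_{\mu}G\,\partial_{\nu}G\Big]\\
&-\tfrac14\big[({\rm tr}\,\cD)^{2}-{\rm tr}\,\cD^{2}\big]_{z=0}.
\end{split}
\end{equation}
The measure $\sqrt h\,d^{d}z$ and the frequency sums are understood. Integrating by parts and using the Ward identity turns the first integrand into
\begin{equation}
\tfrac12V_{\mu\nu\beta}\Big[2G\,\partial_{\mu}G\,\delta_{\nu\beta}+\rho G'(\partial_{\mu}G\,h_{\nu\beta}+h_{\mu\alpha}\partial_{\alpha}G\,\delta_{\nu\beta})+\tfrac12dKG^{2}z_{\mu}h_{\nu\beta}\Big].
\end{equation}
We keep the number $n=\delta_{\mu\mu}$ of vector components general for later use. Twice the three integrands in (\ref{glue}) then have the coefficients
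\begin{equation}\label{table}
\begin{array}{l|cccc}
&G(\partial G)^{2}&\rho\,G^{2}\vec z\cdot\vec\nabla G&\rho\,G'(\partial G)^{2}&\rho\,G'(\vec\nabla G)^{2}\\\hline
\text{first}&2n-2&\frac32d-2&d&n-2\\
\text{second}&n-1&d-2&0&n-1\\
\text{ghost}&-1&0&0&-1
\end{array}
\end{equation}
By (\ref{sums}) and (\ref{Y}), the four column headings integrate to
\begin{equation}
\tfrac12G(0)^{2},\qquad -\tfrac d3\rho\av{I}=0,\qquad \rho\,\cB\cB',\qquad \frac{2\rho\,\cB\cB'}{5-d},
\end{equation}
where $G(0)=\cB-\cR\cB'/6$. For $n=d+1$ the quartic term is $-\frac14d(d+1)G(0)^{2}-\frac12d^{2}\rho\,\cB\cB'$. The sum is
\begin{equation}\label{Pg}
P_{g}=g^{2}C_{A}d_{A}(d-1)^{2}\Big[-\frac{\cB^{2}}{4}+\rho\,\frac{(d-3)(8-d)}{12(5-d)}\cB\cB'\Big].
\end{equation}

\subsection{Quark contribution}

Each flavour contributes $P_{q}=\frac12g^{2}T_{F}d_{A}\int\cD_{\mu\nu'}\,{\rm tr}[\gamma^{\mu}S(x,y)\gamma^{\nu'}S(y,x)]$. Taking the trace,
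\begin{equation}
\frac{P_{q}}{2g^{2}T_{F}d_{A}}=\Big\langle\int d^{d}z\,\Delta^{1/2}\Big[(d-1)E_{3}\,s_{1}\!\cdot\!s_{2}+\rho E_{3}'\big((d-2)s_{1}\!\cdot\!s_{2}-2\omega_{1}\omega_{2}E_{1}E_{2}\big)\Big]\Big\rangle.
\end{equation}
Scaling gives $Z\equiv\int E_{1}E_{2}\,\vec z\cdot\vec\nabla E_{3}=(2-d)I+2x_{3}\partial_{3}I$. The terms with explicit $z$, from $\Delta^{1/2}$ and from $s_{\mu}$, are $\rho/12$ times
\begin{equation}
\int r^{2}E_{3}\,\partial E_{1}\!\cdot\!\partial E_{2}=dI+2Z,\qquad -\int E_{3}\,\vec z\cdot\vec\nabla(E_{1}E_{2})=dI+Z.
\end{equation}
It follows that
\begin{equation}
\frac{P_{q}}{2g^{2}T_{F}d_{A}}=\Big\langle(d-1)\Big[Y+\frac{\rho}{12}\big((6-d)I+6\omega_{3}^{2}\partial_{3}I\big)\Big]+\rho\big[(d-2)\partial_{3}Y-2\omega_{1}\omega_{2}\partial_{3}I\big]\Big\rangle.
\end{equation}
With the mass shifts in (\ref{props}), Eq.~(\ref{Y}) gives
\begin{equation}
\av{Y}=\cB\cF-\tfrac12\cF^{2}+\frac{\cR}{12}\big[\cF'(\cB-\cF)-2\cF\cB'-2\av{I}\big],\qquad \av{\partial_{3}Y}=\tfrac12\av{I}+\cF\cB'.
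\end{equation}
Inserting (\ref{sums}), we obtain
\begin{equation}\label{Pq}
\begin{split}
\frac{P_{q}}{g^{2}T_{F}d_{A}(d-1)}={}&2\cB\cF-\cF^{2}+\frac{\rho}{5-d}\Big\{\frac{(d-2)(4-d)}{4}\cM^{2}\\
&-(d-3)\Big[\frac{d-2}{6}\cF'(\cB-\cF)+\frac{8-d}{3}\cF\cB'\Big]\Big\}.
\end{split}
\end{equation}
At $\rho=0$, (\ref{Pg}) and (\ref{Pq}) are the usual two-loop pressure. Every pole in the curvature terms is multiplied by $d-3$, and (\ref{oneloop}) gives
\begin{equation}\label{f1hard}
f_{1}^{\rm hard}=f_{1}^{(0)}+\frac{g^{2}d_{A}}{3456\pi^{2}}\Big[10\,C_{A}T^{2}+T_{F}\sum_{f}\Big(7T^{2}+\frac{9\mu_{f}^{2}}{\pi^{2}}\Big)\Big].
\end{equation}

\section{Thermal gauge theory under rotation}

\subsection{Partition function and images}

Susceptibilities can be read off from a partition function twisted by a rotation \cite{BLOS}. We use flat space with imaginary angular velocity $\varpi$, that is, we insert $e^{i\beta\varpi J_{z}}$ in the trace. With $u=\varpi^{2}r_{\perp}^{2}$, the local temperature is $T/\sqrt{1+u}$, while $a^{2}=\varpi^{2}u/(1+u)^{2}$ and $\Omega^{2}=-4\varpi^{2}/(1+u)^{2}$. Integrating the hard part of (\ref{P}) over the plane gives
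\begin{equation}\label{q}
\frac{\log\mathcal{Z}}{\beta L_{z}}=\frac{\pi}{\varpi^{2}}\big[p+q\,\varpi^{2}+\ldots\big],\qquad q=\tfrac12f_{2}-2f_{3}=4f_{1}-2\chi.
\end{equation}

Each propagator is a sum over images, shifted in time by $t\in\beta\mathbb{Z}$ and rotated by $\theta=\varpi t$. Quark images carry the weight $\eta(t)=(-1)^{t/\beta}e^{\mu t}$. Let $\cG(t)\propto|t|^{1-d}$ be the Fourier transform of $J(\omega^{2})$. It equals $1/(4\pi^{2}t^{2})$ at $d=3$, and $\cG(0)=0$ in dimensional regularization. With $k_{0}=1/(4\pi^{2})$, the sums we need are
\begin{equation}\label{images}
\sum\cG=\cB,\quad\sum\eta\,\cG=\cF,\quad\sum\eta\,t\,\cG=-k_{0}\mu,\quad\sum t^{2}\cG=\sum\eta\,t^{2}\cG=-k_{0}.
\end{equation}
Odd bosonic sums vanish again. At one loop, an image contributes $\theta^{2}/[4\sin^{2}(\theta/2)]$ times $4\cG\cos\theta/t^{2}$ for a gluon, or times $-8\eta\,\cG\cos(\theta/2)/t^{2}$ for a quark, to the bracket in (\ref{q}). Thus $q^{(0)}=-\frac53d_{A}\cB+\frac13d_{F}\sum_{f}\cF$.

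In a diagram with two cubic vertices, let line $i$ be rotated by $R_{i}$ through the angle $\varphi_{i}$. Only the differences $\theta_{1}=\varpi t_{1}=\varphi_{2}-\varphi_{3}$ and their cyclic images matter. The momenta are $p_{i}$ at one vertex and $\tilde p_{i}=R_{i}p_{i}$ at the other. Write transverse vectors as complex numbers. Momentum conservation at both vertices is solved by
\begin{equation}\label{k}
p_{i\perp}=2\sigma_{i}e^{-i\varphi_{i}/2}k,\qquad \tilde p_{i\perp}=2\sigma_{i}e^{i\varphi_{i}/2}k,\qquad \sigma_{i}=\sin(\theta_{i}/2),
\end{equation}
and the transverse measure reduces to $d^{2}k/(2\pi)^{2}$.

Let $\sun{N}$ be such a diagram with numerator $N$, at fixed $t_{i}$. Only two numerators occur. The first is $p_{3}^{2}$, which cancels a line. At $d=3$,
\begin{equation}\label{K}
\sun{p_{3}^{2}}=\int d^{2}r_{\perp}\prod_{i=1,2}\frac{k_{0}}{t_{i}^{2}+4\sigma_{i}^{2}r_{\perp}^{2}}=\frac{\pi}{\varpi^{2}}\cG_{1}\cG_{2}\Big[1+\frac{\theta_{1}^{2}+\theta_{2}^{2}}{24}+\ldots\Big].
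\end{equation}
The second is $|k|^{2}$, which is needed only at leading order in $\varpi$. Introduce Schwinger parameters $b_{i}$, with $\mathcal{U}=\sum_{i<j}b_{i}b_{j}$ and $Q=\sum b_{i}t_{i}^{2}$. Then
\begin{equation}
\sun{|k|^{2}}=\int\frac{d^{3}b\ e^{-Q/4\mathcal{U}}}{(4\pi)^{d}\,\mathcal{U}^{(d-1)/2}\varpi^{4}Q^{2}}=\frac{4\pi^{3}\,\hat I_{d+2}}{(d-1)(d-2)\varpi^{4}}.
\end{equation}
Here $\hat I_{d+2}$ is the time Fourier transform of $I$ in $d+2$ spatial dimensions, and the last step integrates over the common scale of the $b_{i}$. Since $J_{d+2}=-\omega^{2}J/(2\pi d)$, Eq.~(\ref{fact}) gives $I_{d+2}=\sum_{i<j}\omega_{i}\omega_{j}J_{i}J_{j}/[8\pi^{2}d(d-1)]$. Hence
\begin{equation}\label{L}
\sun{|k|^{2}}=\frac{\pi}{2d(d-2)\varpi^{4}}\sum_{i<j}\frac{\cG_{i}\cG_{j}}{t_{i}t_{j}}.
\end{equation}
None of (\ref{images}), (\ref{K}) and (\ref{L}) has a pole, so the numerators may be evaluated at $d=3$.

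\subsection{Gluon contribution}

Let $v_{1}=p_{2}-p_{3}$ and cyclically, and let $i,j,l$ be distinct. The gluon and ghost diagrams have numerator $g^{2}C_{A}d_{A}N_{g}/12$, where
\begin{equation}
N_{g}=\sum_{i}(4-4\sigma_{i}^{2})\,\tilde v_{i}\cdot R_{i}v_{i}+\sum_{i\ne j}\tilde v_{j}\cdot R_{i}R_{j}R_{l}^{-1}v_{i}+\sum_{i\neq j}\tilde p_{j}\cdot R_{l}p_{i}.
\end{equation}
Choose $k$ real, so that the tilde conjugates the transverse part. For a rotation through $\psi$,
\begin{equation}
\tilde b\cdot R(\psi)c=b\cdot c-2\,{\rm Im}(b_{\perp}e^{i\psi/2})\,{\rm Im}(c_{\perp}e^{i\psi/2}).
\end{equation}
To lowest order, the imaginary parts are $k\theta_{j}\theta_{l}$ in the first sum. In the second they are $\frac k2(\theta_{i}\theta_{j}-\theta_{i}\theta_{l}+2\theta_{j}\theta_{l})$ and its image under $i\leftrightarrow j$. In the third they are $\frac k2\theta_{i}\theta_{j}$ and $-\frac k2\theta_{i}\theta_{j}$. Using $\sum\theta_{i}=0$ and $v_{i}^{2}=2p_{j}^{2}+2p_{l}^{2}-p_{i}^{2}$, we find
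\begin{equation}
N_{g}=8\sum p_{i}^{2}-\sum\theta_{i}^{2}v_{i}^{2}+(-8+3+1)\,k^{2}\sum_{i<j}\theta_{i}^{2}\theta_{j}^{2}.
\end{equation}
In the same units as $N_{g}/12$, the quartic vertex adds $-\frac14[(4-\theta_{1}^{2})(4-\theta_{2}^{2})-(4-\theta_{3}^{2})]\,p_{3}^{2}$. After relabelling lines, the total is
\begin{equation}
g^{2}C_{A}d_{A}\sum_{t_{1},t_{2}}\sun{\big(-1+\tfrac12\theta_{1}^{2}+\tfrac12\theta_{2}^{2}\big)p_{3}^{2}-\theta_{1}^{2}\theta_{2}^{2}|k|^{2}}.
\end{equation}
In each product $\cG_{i}\cG_{j}$ we eliminate the third variable by $\sum t_{i}=0$ and apply (\ref{images}). The two terms give
\begin{equation}\label{qg}
q_{g}=g^{2}C_{A}d_{A}k_{0}\cB\Big(-\frac{11}{12}+\frac23\Big)=-\frac14g^{2}C_{A}d_{A}k_{0}\cB.
\end{equation}

\subsection{Quark contribution}

Let line 3 be the gluon, set $\varphi_{3}=0$, and let $L_{i}$ be the spinor rotations. The Dirac trace is
\begin{equation}
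\begin{split}
{\rm tr}[\gamma^{\mu}\slashed p_{1}L_{1}^{-1}\gamma_{\mu}L_{2}\slashed p_{2}]&=-2\,{\rm tr}[L_{1}\slashed p_{1}L_{2}\slashed p_{2}]\\
&=-8\Big[\cos\frac{\theta_{1}-\theta_{2}}{2}\,p_{1\parallel}\cdot p_{2\parallel}+4\sigma_{1}\sigma_{2}|k|^{2}\Big].
\end{split}
\end{equation}
By (\ref{k}), $p_{1\perp}\cdot p_{2\perp}=4\sigma_{1}\sigma_{2}\cos(\theta_{3}/2)|k|^{2}$. To the required order the diagram is therefore
\begin{equation}
-g^{2}T_{F}d_{A}\sum_{t_{1},t_{2}}\eta(t_{3})\sun{2\cos\frac{\theta_{1}-\theta_{2}}{2}\,(p_{3}^{2}-p_{1}^{2}-p_{2}^{2})+\theta_{1}\theta_{2}(\theta_{1}^{2}+\theta_{2}^{2})|k|^{2}}.
\end{equation}
The cosine times $p_{3}^{2}$ contributes $\frac16k_{0}\cF+\frac14k_{0}^{2}\mu^{2}$ at the order of $q$. The cosine times $p_{1}^{2}$ or $p_{2}^{2}$ contributes $k_{0}(\frac{11}{24}\cF+\frac1{12}\cB)$. The last term contributes $k_{0}(\cF+\frac13\cB)$. Hence
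\begin{equation}\label{qq}
q_{q}=\tfrac12g^{2}T_{F}d_{A}\big(k_{0}\cF-k_{0}^{2}\mu^{2}\big).
\end{equation}
From $\chi=2f_{1}-q/2$ and (\ref{f1hard}), we obtain
\begin{equation}\label{chihard}
\chi^{\rm hard}=\frac{d_{A}}{6}\cB+\frac{d_{F}}{6}\sum_{f}\cF+\frac{g^{2}d_{A}}{3456\pi^{2}}\Big[29\,C_{A}T^{2}+T_{F}\sum_{f}\Big(23T^{2}+\frac{99\mu_{f}^{2}}{\pi^{2}}\Big)\Big].
\end{equation}

\section{Screening in curved spacetime}

On the metric (\ref{metric}), write the static gauge field as $\sqrt T\,[\phi\,(d\tau+\alpha_{i}dx^{i})+A_{i}dx^{i}]$. Its effective Lagrangian is
\begin{equation}\label{EQCD}
\mathcal{L}_{E}=\tfrac14(F^{a}_{ij}+w_{ij}\phi^{a})^{2}+\tfrac12(D_{i}\phi^{a})^{2}+\tfrac12m^{2}\phi^{a}\phi^{a},
\end{equation}
with $m=m_{E}$ and coupling $g_{3}^{2}=g^{2}T$. Hard loops correct the coefficients of $\cR_{h}\phi^{2}$, $w^{2}\phi^{2}$ and $w\phi F$ by $\mathcal{O}(g^{2})$, and correct $m^{2}$ at relative order $g^{2}$. These corrections change $f_{1}$ and $\chi$ by $g^{2}mT\sim g^{3}T^{2}$. Three-loop diagrams are of the same order, $g_{3}^{4}T/m$. The self-couplings of $\phi$ enter at order $g^{4}$. Two loops in (\ref{EQCD}) are thus sufficient.

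Let $W=J(m^{2})J'(m^{2})$, and let $H_{n}$ be the integral $I$ with $n$ lines of mass $m$ and the others massless. Equation (\ref{fact}) gives $(d-3)H_{2}=-W$ exactly. As $d\to3$ \cite{FKRS},
\begin{equation}\label{H}
J=-\frac{m}{4\pi},\qquad W=\frac{1}{32\pi^{2}},\qquad H_{n}=\frac{1}{16\pi^{2}}\Big[\frac{1}{4\epsilon}+\frac12+\log\frac{\Lambda}{nm}\Big].
\end{equation}

\subsection{Electric response to curvature}

Set $w=0$. Let $G_{m}$ and $G_{0}$ be the propagator $G$ with $\omega^{2}$ replaced by $m^{2}$ and by $0$. The one-loop determinant contributes $d_{A}TJ/12$ to $f_{1}$. The only two-loop diagram with a scale is, in units of $g_{3}^{2}C_{A}d_{A}T$,
\begin{equation}
\tfrac12\int\cD^{ij'}\big(G_{m}\nabla_{i}\nabla_{j'}G_{m}-\nabla_{i}G_{m}\nabla_{j'}G_{m}\big)=-\tfrac14G_{m}(0)^{2}-m^{2}\!\int G_{0}G_{m}^{2}+\rho\!\int G_{0}'(\vec\nabla G_{m})^{2}.
\end{equation}
We have again used the Ward identity. For the massless line, $r^{2}E=2(4-d)E'$. At $(x_{1},x_{2},x_{3})=(m^{2},m^{2},0)$, Eq.~(\ref{fact}) gives $m^{2}\partial_{3}I=W/[2(5-d)]$ and $m^{2}(\partial_{1}+\partial_{2})I=-W$. The curvature parts of the three terms are then
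\begin{equation}
\frac{d\rho W}{12}-\rho\Big[\frac{dW}{6}+\frac{(2-d)W}{6(5-d)}\Big]+\rho\Big[\frac{H_{2}}{2}-\frac{W}{2(5-d)}\Big]=\frac{\cR}{12}(2H_{2}-W).
\end{equation}
Therefore
\begin{equation}\label{f1E}
f_{1}^{E}=-\frac{d_{A}Tm}{48\pi}+\frac{g^{2}C_{A}d_{A}T^{2}}{96\pi^{2}}\Big[\frac{1}{4\epsilon}+\frac14+\log\frac{\Lambda}{2m}\Big].
\end{equation}

\subsection{Magnetic response to curvature}

The only scale of the magnetic theory is $g_{3}^{2}$. By dimensional analysis it contributes $Tg_{3}^{6}$ to $p$, but $Tg_{3}^{2}$ to $f_{1}$, and all loop orders are equally important. An ultraviolet logarithm proportional to $g_{3}^{2}\cR$ can arise only at two loops. We read it from (\ref{table}) with $n=d=3$.

At short distance $G=1/(4\pi r)$ and $G'=r/(8\pi)$. Hence $G^{2}\vec z\cdot\vec\nabla G=-G^{3}$ and $G'(\vec\nabla G)^{2}=G^{3}/2$. The first column and the quartic vertex are products of one-loop integrals and have no logarithm. What remains is
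\begin{equation}
\frac{\rho}{2}\Big(-\frac72+\frac52\Big)\int d^{3}z\,G^{3}=-\frac{\cR}{96\pi^{2}}\int\frac{dr}{r}.
\end{equation}
Consequently
\begin{equation}\label{f1M}
f_{1}^{M}=-\frac{g^{2}C_{A}d_{A}T^{2}}{96\pi^{2}}\Big[\frac{1}{4\epsilon}+\log\frac{\Lambda}{g^{2}C_{A}T}+c_{G}\Big].
\end{equation}
This equation defines the non-perturbative number $c_{G}$, which depends only on the gauge group. The pole and the scale $\Lambda$ cancel against (\ref{f1E}).

\subsection{Response to vorticity}

Now take $h_{ij}$ flat and $w_{ij}$ constant. Expanding (\ref{EQCD}) to second order in $w$ and using rotational invariance,
\begin{equation}\label{wexp}
\frac{\delta P}{T}=\frac{w^{2}}{4d(d-1)}\big[X-d(d-1)\av{\phi^{a}\phi^{a}}\big],\qquad X=\int d^{d}z\,\av{O_{ij}(z)O_{ij}(0)},
\end{equation}
where $O_{ij}=\phi^{a}F_{ij}^{a}$. At one loop $X=2(d-1)d_{A}J$ and $\av{\phi^{a}\phi^{a}}=d_{A}J$.

At two loops there are eight contributions to $X$. In $X_{1}$ and $X_{2}$ the gluon line carries a self-energy, from gluons and ghosts and from $\phi$ respectively. The former is the standard transverse self-energy, $-\frac{3d-2}{2(d-1)}g_{3}^{2}C_{A}p^{2}$ times the massless bubble. In $X_{3}$ the scalar line carries a self-energy. In $X_{4}$ both operators supply their $\phi AA$ term. In $X_{5}$ and $X_{6}$ one of them does, together with a three-gluon or a scalar-gluon vertex. Finally, $X_{7}$ and $X_{8}$ are the exchange of a gluon and of a scalar between the two lines. All other diagrams vanish by colour, by oddness in a loop momentum, or for lack of a scale.

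Let $\sum p_{i}=0$, $y_{i}=p_{i}^{2}$, $D_{i}=1/(y_{i}+m^{2})$ and $\Gamma=y_{1}y_{2}-(p_{1}\cdot p_{2})^{2}$. In units of $g_{3}^{2}C_{A}d_{A}$,
\begin{equation}
\begin{split}
X_{1}&=(3d-2)H_{1},\\
X_{2}&=\int\frac{D_{1}}{y_{1}}\big[(p_{2}-p_{3})^{2}D_{2}D_{3}-2dD_{2}\big]=3H_{3}-4H_{2}+4W,\\
X_{3}&=2(d-1)\int D_{1}^{2}D_{2}\frac{(p_{1}-p_{2})^{2}}{y_{3}}=2(d-1)(2H_{2}-W),\\
X_{4}&=d(d-1)H_{1},\\
X_{5}&=2(d-1)\int D_{1}\frac{p_{1}\cdot(p_{2}+p_{3}-2p_{1})}{y_{1}y_{2}y_{3}}=-6(d-1)H_{1},\\
X_{6}&=-4(d-1)\int D_{1}D_{2}\frac{p_{1}\cdot(p_{1}-p_{2})}{y_{1}y_{3}}=(d-1)\Big(2H_{1}-8H_{2}-\frac{4W}{d-2}\Big),\\
X_{7}&=\int D_{1}D_{2}\frac{8\Gamma-2(d-1)(p_{1}\cdot p_{2})(p_{1}-p_{2})^{2}}{y_{1}y_{2}y_{3}}=8(d-1)H_{2}-4(d-2)H_{1}+8W,\\
X_{8}&=8\int D_{1}D_{2}D_{3}\frac{\Gamma}{y_{1}y_{2}}=6H_{3}-2H_{1}+\frac{4W}{d-2}.
\end{split}
\end{equation}
The reductions use $2p_{1}\cdot p_{2}=y_{3}-y_{1}-y_{2}$, $m^{2}D_{i}/y_{i}=1/y_{i}-D_{i}$ and $J^{2}/m^{2}=2W/(d-2)$. For $X_{3}$ we also use $2m^{2}\partial_{1}I=-W$.

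The two-loop part of $\av{\phi^{a}\phi^{a}}$ is $X_{3}/[2(d-1)]$. The bracket in (\ref{wexp}) is thus
\begin{equation}\label{bracket}
(9-d^{2})H_{2}+(d-2)(d-4)(H_{1}-H_{2})+9(H_{3}-H_{2})+(d^{2}-3d+10)W.
\end{equation}
This is finite at $d=3$, where it equals $(8+8\log2-9\log3)/(16\pi^{2})$. With $w^{2}=-2\Omega^{2}$,
\begin{equation}\label{chiE}
\chi^{E}=-\frac{d_{A}Tm}{24\pi}-\frac{g^{2}C_{A}d_{A}T^{2}}{192\pi^{2}}\big(8+8\log2-9\log3\big).
\end{equation}
Once $\phi$ is integrated out, $w$ couples to the magnetic theory only through operators such as $(g_{3}^{2}/m^{3})w^{2}F^{2}$. These contribute to $\chi$ at order $g^{5}$.

\section{Pressure and heat capacity}

\subsection{Results}

Adding (\ref{f1hard}), (\ref{f1E}) and (\ref{f1M}), the coefficient of the Ricci scalar is
\begin{equation}\label{mainf}
\begin{split}
f_{1}={}&-\frac{d_{A}T^{2}}{36}-\frac{d_{F}}{144}\sum_{f}\Big(T^{2}+\frac{3\mu_{f}^{2}}{\pi^{2}}\Big)-\frac{d_{A}Tm_{E}}{48\pi}\\
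&+\frac{g^{2}d_{A}}{3456\pi^{2}}\Big\{C_{A}T^{2}\Big[19-36\Big(\log\frac{2m_{E}}{g^{2}C_{A}T}+c_{G}\Big)\Big]+T_{F}\sum_{f}\Big(7T^{2}+\frac{9\mu_{f}^{2}}{\pi^{2}}\Big)\Big\}.
\end{split}
\end{equation}
Adding (\ref{chihard}) and (\ref{chiE}), the vortical susceptibility is
\begin{equation}\label{mainchi}
\begin{split}
\chi={}&\frac{d_{A}T^{2}}{72}-\frac{d_{F}}{144}\sum_{f}\Big(T^{2}+\frac{3\mu_{f}^{2}}{\pi^{2}}\Big)-\frac{d_{A}Tm_{E}}{24\pi}\\
&+\frac{g^{2}d_{A}}{3456\pi^{2}}\Big\{C_{A}T^{2}\big[162\log3-144\log2-115\big]+T_{F}\sum_{f}\Big(23T^{2}+\frac{99\mu_{f}^{2}}{\pi^{2}}\Big)\Big\}.
\end{split}
\end{equation}
In any stationary spacetime the pressure through two derivatives is then
\begin{equation}
P=p+f_{1}\big(\cR+6a^{2}-\tfrac12\Omega^{2}\big)+\chi\,\Omega^{2}.
\end{equation}
The errors in the three coefficients are of order $g^{3}$, up to logarithms. For $\mu_{f}=0$ and $a=\Omega=0$, the heat capacity is $C_{V}=T\,d^{2}p/dT^{2}+2f_{1}\cR/T$ to the same accuracy.

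The transport coefficient $\kappa$ equals $-2f_{1}$ \cite{KS}. For QED with one flavour, and for pure Yang-Mills theory with $x=m_{E}/(\pi T)$, it is
\begin{equation}
\begin{split}
\kappa_{\rm QED}&=\frac{5T^{2}}{72}\Big[1+\frac{\sqrt3\,e}{5\pi}-\frac{7e^{2}}{120\pi^{2}}\Big],\\
\kappa_{\rm YM}&=\frac{d_{A}T^{2}}{18}\Big[1+\frac34x+\frac98x^{2}\Big(\log\frac{2}{3\pi x}+c_{G}-\frac{19}{36}\Big)\Big].
\end{split}
\end{equation}
At $\mu_{f}=0$, the running of $g$ in the Debye term also fixes the leading value of the non-conformal coefficient $\kappa^{*}=\kappa-\frac12T\,d\kappa/dT$ of \cite{MS}. It starts at order $g^{3}$:
\begin{equation}
\kappa^{*}=\Big(\frac{11}{3}C_{A}-\frac43T_{F}N_{f}\Big)\frac{g^{2}d_{A}Tm_{E}}{768\pi^{3}}.
\end{equation}

\subsection{Consistency checks}

The cancellation of poles in (\ref{Pg}), (\ref{Pq}) and (\ref{bracket}), and between (\ref{f1E}) and (\ref{f1M}), was not imposed.

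A second check compares the gluon and quark calculations. In $d$ dimensions, $m_{E}^{2}=g^{2}(d-1)[(d-1)C_{A}\cB-4T_{F}\sum_{f}\cF]$. The terms that contain the infrared-sensitive sum $\cB'$ should depend on the matter content only through this combination. Indeed, those in (\ref{Pg}) and (\ref{Pq}) add up to
\begin{equation}
d_{A}\,\rho\,m_{E}^{2}\,\cB'\,\frac{(d-3)(8-d)}{12(5-d)}
\end{equation}
for every $d$. Likewise, the terms linear in $k_{0}$ in (\ref{qg}) and (\ref{qq}) add up to $-d_{A}k_{0}m_{E}^{2}/16$.

A third check uses vacuum results. Consider the one-photon-irreducible term of order $e^{2}$ in QED on $S^{1}\times H^{3}$, with unit radius. Its three leading terms at high temperature are the flat pressure, the static-mode term $-\frac12m_{E}^{2}TG_{0}(0)=m_{E}^{2}T/(8\pi)$, and the two-loop part of $-6f_{1}$. With $y=2\pi T$, and through order $\mu^{2}$, they sum to
\begin{equation}
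\delta P=\frac{e^{2}}{4608\pi^{4}}\Big[-5y^{4}+24y^{3}-14y^{2}+72\mu^{2}(-y^{2}+4y-1)\Big].
\end{equation}
At $y=1$ and $\mu=0$ the state is conformal to the flat vacuum. There $\pi^{2}\partial_{y}^{2}P$ is the Weyl anomaly coefficient $c$ \cite{Perlmutter}, and $3\pi^{2}\partial_{\mu}^{2}P$ is the current two-point function in units of its free value \cite{Belin}. The expression above gives the corrections $7e^{2}/(576\pi^{2})$ and $3e^{2}/(16\pi^{2})$. Both are the known two-loop values \cite{Hathrell,JL}. We have not shown that later terms of the expansion drop out of these derivatives, so this agreement is a check and is not used in the derivation.

\section{Discussion}

We have carried the two-derivative gravitational corrections to the pressure of a gauge plasma two orders beyond the free limit. For QED the result through order $e^{2}$ is fully explicit. For a non-Abelian theory the same is true of $\chi$, and of all dependence of $f_{1}$ on the quark content and chemical potentials. The constant $c_{G}$ cannot be obtained from perturbation theory, and we have not determined it. It could be measured from the stress-tensor correlator of three-dimensional Yang-Mills theory, once for each gauge group.

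The derivative expansion requires the geometry to vary slowly on the scale $1/(g^{2}T)$, or $1/(eT)$ in QED. The separation of scales requires $m_{E}\ll\pi T$. This includes degenerate matter with $g\mu\ll T\ll\mu$, but excludes $T=0$. The corrections are sizeable: in pure Yang-Mills theory, $\chi$ is its free value times $1-3x-2.30x^{2}$. The truncated series should therefore not be trusted at the temperatures of the lattice study \cite{PS}, where $x$ is not small.

\begin{thebibliography}{99}
\bibitem{BN} E. Braaten and A. Nieto, Phys. Rev. D \textbf{53}, 3421 (1996).
\bibitem{KLRS} K. Kajantie, M. Laine, K. Rummukainen and Y. Schr\"oder, Phys. Rev. D \textbf{67}, 105008 (2003).
\bibitem{Linde} A. D. Linde, Phys. Lett. B \textbf{96}, 289 (1980).
\bibitem{Mandal} S. Mandal, \textit{Thermal field theories coupled to curved spacetime}, arXiv preprint (November 2025).
\bibitem{BP} T. S. Bunch and L. Parker, Phys. Rev. D \textbf{20}, 2499 (1979).
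\bibitem{DK} J. S. Dowker and G. Kennedy, J. Phys. A \textbf{11}, 895 (1978).
\bibitem{NF} N. Nakazawa and T. Fukuyama, Nucl. Phys. B \textbf{252}, 621 (1985).
\bibitem{Banerjee} N. Banerjee \textit{et al.}, JHEP \textbf{09}, 046 (2012).
\bibitem{Jensen} K. Jensen \textit{et al.}, Phys. Rev. Lett. \textbf{109}, 101601 (2012).
\bibitem{KS} P. Kovtun and A. Shukla, arXiv:1806.05774.
\bibitem{RS} P. Romatschke and D. T. Son, Phys. Rev. D \textbf{80}, 065021 (2009).
\bibitem{MS} G. D. Moore and K. A. Sohrabi, arXiv:1210.3340.
\bibitem{MV} E. Meg\'ias and M. Valle, arXiv:1408.0165.
\bibitem{Romatschke} P. Romatschke, arXiv:1905.09290; M. Weiner and P. Romatschke, arXiv:2208.10502.
\bibitem{MauroVichi} L. Mauro and A. Vichi, arXiv:2606.05059.
\bibitem{BRSSS} R. Baier, P. Romatschke, D. T. Son, A. O. Starinets and M. A. Stephanov, JHEP \textbf{04}, 100 (2008).
\bibitem{AMV} O. Aharony, J. Marsano and M. Van Raamsdonk, arXiv:hep-th/0608156.
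\bibitem{MY} M. Mussel and R. Yacoby, arXiv:0909.0407.
\bibitem{PS} O. Philipsen and C. Sch\"afer, arXiv:1311.6618.
\bibitem{DS} A. I. Davydychev and Y. Schr\"oder, arXiv:2210.10593.
\bibitem{DNS} A. I. Davydychev, P. Navarrete and Y. Schr\"oder, arXiv:2312.17367.
\bibitem{OSV} J. \"Osterman, P. Schicho and A. Vuorinen, arXiv:2304.05427.
\bibitem{BLOS} N. Benjamin, J. Lee, H. Ooguri and D. Simmons-Duffin, arXiv:2306.08031.
\bibitem{FKRS} K. Farakos, K. Kajantie, K. Rummukainen and M. Shaposhnikov, Nucl. Phys. B \textbf{425}, 67 (1994).
\bibitem{Perlmutter} E. Perlmutter, JHEP \textbf{03}, 117 (2014).
\bibitem{Belin} A. Belin \textit{et al.}, JHEP \textbf{12}, 059 (2013).
\bibitem{Hathrell} S. J. Hathrell, Ann. Phys. \textbf{142}, 34 (1982); I. Jack and H. Osborn, Nucl. Phys. B \textbf{343}, 647 (1990).
\bibitem{JL} R. Jost and J. M. Luttinger, Helv. Phys. Acta \textbf{23}, 201 (1950).
\end{thebibliography}

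\end{document}
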